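# Snakes and Ladders in Neural Fields with Smooth Firing Rates and General Excitatory Kernels

Claude

*Autonomous unpublished manuscript*

## Abstract

Avitabile and Schmidt derived a snakes-and-ladders diagram for a harmonically modulated neural field with an exponential kernel and a Heaviside firing rate, and observed it numerically for sigmoids. We prove that this structure occurs for all sufficiently steep sigmoids and for every smooth, strictly decreasing excitatory kernel. This includes Gaussian and algebraically decaying kernels, for which no reduction to an ODE is available. One lower bound on the gain suffices for the whole unbounded diagram. There are two snakes and exactly one pair of ladders for each added period of the modulation. Asymmetric bumps have exactly one unstable eigenvalue, and the slope of a snake decides the stability of its bumps. The result holds up to the modulation amplitude at which the Heaviside construction itself fails. This amplitude is at least $1/3$, a bound that is sharp for every kernel. For the parameters of the original simulations we also prove that both snakes exist at every gain $\nu\ge50$.

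## 1. Introduction

Neural fields describe cortical activity by nonlocal evolution equations, whose localized steady states, or *bumps*, serve as models of working memory [1]. Bressloff [6] represented cortical microstructure by modulating the connectivity periodically. Such a modulation can pin fronts and stabilize bumps without any inhibition [9, 16].

Avitabile and Schmidt [2] showed that these bumps form *snakes and ladders*, in the terminology of [7]: two oscillating branches of symmetric states, joined by rungs of asymmetric states. Their formulae concern the exponential kernel and a Heaviside firing rate. They treated sigmoids numerically, and they located numerically the amplitudes at which additional threshold crossings appear. They suggested that snaking theory might be extended to cover their model.

That theory deduces the diagram of wide localized states from an assumed loop of fronts in a finite-dimensional spatial dynamical system. It was developed by Beck et al. [4]; see [14] for stability, [5] for reversible maps and [15] for a recent formulation. Van den Berg, Duchesne and Lessard [17] verified its hypotheses with computer assistance for the Swift–Hohenberg and Gray–Scott equations. For reaction–diffusion equations in periodic media, pinned fronts have been analyzed for weak heterogeneity [3] and for large or small periods [11]. These results concern differential equations or maps, whereas a neural field with a general kernel reduces to neither.

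A second line of work passes from Heaviside to smooth firing rates in homogeneous neural fields. Kishimoto and Amari [13] used monotonicity. Oleynik, Ponosov, Kostrykin and Sobolev [12] used the implicit function theorem to continue a given nondegenerate symmetric bump. Such a result does not produce a snaking diagram, which is unbounded and contains infinitely many degenerate states. There is also a problem of scales. The folds and pitchforks of wide bumps approach one another, so at fixed gain their separation eventually falls below any error bound for the Heaviside approximation.

In this paper we establish the diagram and its stability for smooth firing rates, working directly with the integral equation and assuming nothing about fronts. The proof has three ingredients.

1. A Wronskian identity determines the Heaviside diagram for every decreasing kernel.
2. When the threshold crossings are prescribed and the threshold is left unknown, the high-gain limit becomes a regular perturbation, uniformly in the width. This is a Lyapunov–Schmidt reduction to interface positions, in the spirit of [8].
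3. An exact identity links the reduced equations to the spectrum. A Perron–Frobenius argument then orders the folds and pitchforks, however close they are.

Section 2 introduces the model and Section 3 treats Heaviside firing rates. In Section 4 we state the main result, Theorem 4.1, and construct solutions for sigmoids. Sections 5 and 6 determine their bifurcation structure and stability. Section 7 gives a result with an explicit gain, and Section 8 concludes.

## 2. The integral model

We consider
$$
\partial_tu=-u+Kf(u),\qquad (Kg)(x)=\int_{\mathbb R}w(|x-y|)A(y)g(y)\,dy,\qquad A(y)=1+a\cos ky,
\tag{2.1}
$$
where $k=1/\varepsilon>0$ and $0\le a\le1$. The kernel $w\in C^\infty([0,\infty))$ satisfies
$$
w'<0\ \text{ on }(0,\infty),\qquad \int_0^\infty w=\tfrac12,\qquad w^{(i)}\in L^1(0,\infty)\ \text{ for all }i\ge0 .
\tag{2.2}
$$
In particular $w>0$. Examples are the kernel $e^{-z}/2$ of [2] and suitable multiples of $e^{-z^2}$ and of $(1+z)^{-s}$ with $s>1$.

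The firing rate is either the Heaviside function $H(u-h)$ or
$$
f(u)=S(\nu(u-h)).
$$
Here $S(-\infty)=0$, $S(\infty)=1$, and $S'$ is a positive Schwartz function. The standard example is the logistic function $S(z)=1/(1+e^{-z})$. The threshold $h$ is the bifurcation parameter.

For finite $\nu$, (2.1) is a smooth ODE in $C_b(\mathbb R)$, and stability refers to this space. By the principle of linearized stability, a steady state is exponentially stable if its spectrum lies in the open left half-plane, and unstable if its spectrum meets the open right half-plane. A bounded steady state $q$ is *localized* if $\limsup_{|x|\to\infty}q(x)\le h/2$. It is a *bump* if, in addition, $\{q>h\}$ is a nonempty interval.

Let $X=C_b^1(\mathbb R)$ with norm $\|g\|=\|g\|_\infty+\|g'\|_\infty$. Let $Y$ be the space with norm $\|g\|_Y=\sup_x\int_x^{x+1}|g|$. The operator $K:Y\to X$ is bounded (Appendix A). Since the derivative of $w(|\cdot|)$ has bounded variation, we also have
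$$
\operatorname{Lip}\,(Kg)'\le C\|g\|_\infty .
\tag{2.3}
$$

We label an interval by its centre and width, $p=(x_0,L)$, and write $x_{1,2}=x_0\mp L/2$. We set
$$
\mathbf 1_p=\mathbf 1_{(x_1,x_2)},\qquad s_p=2\cdot\mathbf 1_p-1,\qquad d_p(x)=\min\{1,|x-x_1|,|x-x_2|\}.
$$
Throughout, $\ell\in(0,2\pi\varepsilon)$ is a fixed, arbitrarily small lower bound on the width. Positive constants $c,C$ may depend on $w,S,a,\varepsilon,\ell$, but never on $p$ or $\nu$.

## 3. Localized solutions for Heaviside firing rates

### 3.1. The threshold conditions

Following Amari [1], a bump with active region $(x_1,x_2)$ must equal $Q_p=K\mathbf 1_p$. Define
$$
\Omega(L)=\int_0^Lw(z)\,dz,\qquad \Phi(L)+i\Psi(L)=\int_0^Lw(z)e^{ik(L/2-z)}\,dz .
$$
The addition formula for the cosine gives $Q_p(x_{1,2})=h_\infty(p)\mp D_\infty(p)$, where
$$
h_\infty=\Omega(L)+a\cos(kx_0)\Phi(L),\qquad D_\infty=-a\sin(kx_0)\Psi(L).
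\tag{3.1}
$$
The threshold conditions are $h=h_\infty(p)$ and $D_\infty(p)=0$. The factorization of $D_\infty$ was found in [2] for the exponential kernel. Although $\Psi$ is no longer explicit, its zeros can still be counted.

**Lemma 3.1.** *The function $\Psi$ has exactly one zero $L_n$ in each interval $(2\pi n\varepsilon,2\pi(n+1)\varepsilon)$, $n\ge1$, and no other positive zero. Moreover,*
$$
(-1)^n\Psi'(L_n)\ge c,\qquad (-1)^n\Phi(L_n)\ge c,\qquad |\Psi|+|\Psi'|\ge c\ \text{ on }[\ell,\infty).
\tag{3.2}
$$

*Proof.* Put $s(L)=\sin(kL/2)$. Differentiation gives
$$
\Psi'=\tfrac k2\Phi-ws,\qquad \Phi'=-\tfrac k2\Psi+w\cos(kL/2).
\tag{3.3}
$$
Using the first formula and integrating by parts, we obtain
$$
s\Psi'-s'\Psi=\frac k2\int_0^Lw(z)\sin kz\,dz-w(L)s^2=\int_0^L|w'(z)|\sin^2\frac{kz}2\,dz=:\omega(L).
\tag{3.4}
$$
The function $\omega$ is positive and increasing. This gives the last bound in (3.2), and shows that $\Psi\neq0$ at the positive zeros of $s$.

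Between the zeros of $s$ we have $(\Psi/s)'=\omega/s^2$. Thus $\Psi/s$ increases from $-\infty$ to $\infty$ on each interval with $n\ge1$. On $(0,2\pi\varepsilon)$ it increases from $0$, because $\Psi=O(L^2)$ as $L\to0$. This proves the count.

At $L_n$ the sign of $s$ is $(-1)^n$, while $\Psi'=\omega/s$ and $\frac k2\Phi=\Psi'+ws$. The other two bounds follow. ∎

For $a>0$, the solutions of $D_\infty=0$ therefore form the rectangular grid
$$
\Sigma=\{x_0\in\pi\varepsilon\mathbb Z,\ L>0\}\ \cup\ \bigcup_{n\ge1}\{L=L_n\},
$$
which does not depend on $a$. Its vertical lines are the snakes and its horizontal lines are the ladders. As $L\to\infty$,
$$
\Phi+i\Psi=e^{ikL/2}\zeta+o(1),\qquad \zeta=\int_0^\infty w(z)e^{-ikz}\,dz .
\tag{3.5}
$$
By (3.4), $\operatorname{Im}\zeta=-2\omega(\infty)/k<0$, so $\zeta\ne0$ at every wavelength.

**Remark 3.2 (Persistence of the zeros).** The function $\Psi''$ is bounded. By (3.2), wherever $|\Psi|$ is sufficiently small on $[\ell,\infty)$, the derivative $|\Psi'|$ is bounded below on a neighbourhood of fixed size, and a zero lies within distance $C|\Psi|$. Hence, for small $r>0$, the intervals $|L-L_n|\le r$ are disjoint, $|\Psi'|\ge c$ on them, and $|\Psi|\ge c(r)>0$ on the rest of $[\ell,\infty)$. Any function uniformly $C^1$-close to $\Psi$ has exactly one zero in each of these intervals. These zeros are simple, and there are no others.

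### 3.2. The range of modulation amplitudes

The threshold conditions do not guarantee that $Q_p$ is above threshold precisely on $(x_1,x_2)$. We must also examine the inequality
$$
s_p(x)\big(Q_p(x)-h_\infty(p)\big)\ge0\qquad\text{for all }x\in\mathbb R,\ p\in\Sigma .
\tag{3.6}
$$

**Proposition 3.3.** *The amplitudes $a\in[0,1]$ satisfying (3.6) form an interval $[0,a_*]$. For every kernel satisfying (2.2),*
$$
a_*\ge\tfrac13\ \text{ for all }\varepsilon>0,\qquad \lim_{\varepsilon\to\infty}a_*=\tfrac13 .
$$
*If $a<a_*$, then*
$$
s_p\big(Q_p-h_\infty(p)\big)\ge c\,d_p\qquad\text{for all }p\in\Sigma\text{ with }L>\ell .
\tag{3.7}
$$

*Proof.* Let $d$ be the distance from $x$ to the nearer endpoint. For $a=0$, the left side of (3.6) equals
$$
\int_0^d[w(z)-w(L-z)]\,dz\ \text{ inside the interval},\qquad \int_0^d[w(z)-w(L+z)]\,dz\ \text{ outside it}.
$$
Both integrands are nonnegative. For $L>\ell$ and $z\le\ell/4$ they are at least $w(\ell/4)-w(3\ell/4)$. So (3.6) and (3.7) hold at $a=0$. The left side of (3.6) is affine in $a$, so the admissible amplitudes form a closed interval $[0,a_*]$. Interpolating between $0$ and $a_*$ gives (3.7).

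Outside $(x_1,x_2)$, (3.6) always holds because $w$ decreases and $A\ge0$. For an interior point we use only $1-a\le A\le1+a$, so by reflection we may take $x=x_2-d$ with $0<d\le L/2$. Put
$$
g(y)=w(|x-y|)-w(x_2-y),\qquad \Delta(d)=2\Omega(d/2)-\Omega(d).
$$
The function $\Delta$ is positive and increasing. On $(x_1,x_2)$, $g$ is negative exactly for $y>x+d/2$, and its negative part has integral $\Delta(d)$. Since $L\ge2d$,
$$
\int_{x_1}^{x_2}g=\Omega(d)+\Omega(L-d)-\Omega(L)\ge\Delta(2d).
$$
Consequently
$$
Q_p(x)-Q_p(x_2)=\int_{x_1}^{x_2}gA\ge(1-a)\Delta(2d)-2a\Delta(d)\ge(1-3a)\Delta(d),
$$
which proves $a_*\ge1/3$.

Finally take $p=(\pi\varepsilon,2\pi\varepsilon)$. As $\varepsilon\to\infty$, dominated convergence gives $Q_p(x_0)\to1-a$ and $Q_p(x_2)\to(1+a)/2$. Thus (3.6) fails for any $a>1/3$ once $\varepsilon$ is large. ∎

For $a_*<a\le1$, some $Q_p$ with $p\in\Sigma$ dips below threshold inside its interval and is not a steady state. So $a_*$ is the exact amplitude beyond which the Heaviside diagram ceases to be intact.

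## 4. Construction of localized solutions for sigmoidal firing rates

Up to translation by the period $2\pi\varepsilon$ there are two snakes, centred at $x_0=j\pi\varepsilon$ with $j=0,1$. We can now state the main result.

**Theorem 4.1.** *Assume (2.2) and $0<a<a_*$; in particular, any $0<a<1/3$ is allowed. There are $\nu_0,C>0$ and $\theta\in(0,1)$ such that the following holds for every $\nu\ge\nu_0$.*

*There are smooth, even, $2\pi\varepsilon$-periodic functions $\Lambda_n$ with $|\Lambda_n-L_n|\le C/\nu$, and a continuous family of bumps $q_p$, with thresholds $h_\nu(p)$ and active regions $(x_1,x_2)$, indexed by*
$$
p\in\Sigma_\nu=\{x_0\in\pi\varepsilon\mathbb Z,\ L>\ell\}\ \cup\ \bigcup_{n\ge1}\{L=\Lambda_n(x_0)\}.
$$

1. ***Completeness.** The family contains every localized steady state for which $\{f(q)>\theta\}$ is an interval of length greater than $\ell$. It also contains every steady state $(q,h)$ sufficiently close in $C_b\times\mathbb R$ to one of its members.*

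2. ***Snakes.** The bumps with $x_0=j\pi\varepsilon$ are symmetric about $x_0$. Their threshold $h^{(j)}(L)$ is within $C/\nu$ of $\Omega+(-1)^ja\Phi$ in $C^2(\ell,\infty)$. Beyond a width independent of $\nu$, each snake has exactly one turning point near each $L_n$ and no others. These are nondegenerate saddle-nodes, at*
$$
h=\tfrac12+(-1)^{n+j}a|\zeta|+O(\nu^{-1})+o(1)\qquad(n\to\infty).
$$

3. ***Ladders.** On each curve $L=\Lambda_n(x_0)$, the threshold is strictly monotone for $0\le x_0\le\pi\varepsilon$. The curve meets the snakes in nondegenerate pitchforks. Every asymmetric bump has one simple positive eigenvalue, and the rest of its spectrum lies in the open left half-plane.*

4. ***Stability.** A symmetric bump is exponentially stable if $dh^{(j)}/dL<0$ and unstable if $dh^{(j)}/dL>0$. The slope is positive at every pitchfork. Between pitchforks $n$ and $n+1$ there are exactly two unstable eigenvalues if $n+j$ is odd, and at most one if $n+j$ is even. In the latter case, for large $n$, the segment contains exactly two folds, and the bumps between them are stable.*

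5. ***Accuracy.** We have $\|q_p-Q_p\|\le C/\nu$. If $\int_{\mathbb R}(S-H)=0$, as for the logistic function, then $\|q_p-Q_p\|_\infty+|h_\nu(p)-h_\infty(p)|\le C/\nu^2$.*

For the exponential kernel $|\zeta|=\varepsilon/(2\sqrt{1+\varepsilon^2})$, so part 2 recovers the snaking limits of [2] as $\nu\to\infty$.

The proof occupies Sections 4–6, in which $\nu$ is always large. Fix an even $\chi\in C_c^\infty(-\ell/2,\ell/2)$ with $\chi(0)=1$. For $L>\ell$ put $\psi_p=\chi(\cdot-x_2)-\chi(\cdot-x_1)$, and define
$$
\Gamma_pg=\begin{pmatrix}g(x_1)\\ g(x_2)\end{pmatrix},\qquad B_p\xi=\frac{\xi_1+\xi_2}2+\frac{\xi_2-\xi_1}2\,\psi_p,\qquad \Pi_p=I-B_p\Gamma_p .
$$
Since $\Gamma_pB_p=I$, the map $\Pi_p$ is a uniformly bounded projection of $X$ onto $X_p=\ker\Gamma_p$. We will use repeatedly that
$$
|g|\le\|g\|\,d_p\qquad\text{for }g\in X_p .
\tag{4.1}
$$
Let $V_p=\Pi_pQ_p$. Let $\mathcal N$ be the set of $p$ with $L>\ell$ such that $\operatorname{dist}(x_0,\pi\varepsilon\mathbb Z)<r$ or $|L-L_n|<r$ for some $n$.

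**Problem 4.2 (Prescribed threshold crossings).** *Given $p\in\mathcal N$, find $v\in X_p$ and numbers $h,D$ such that*
$$
KS(\nu v)=v+h+D\psi_p .
\tag{4.2}
$$

Equivalently, $v=\Pi_pKS(\nu v)$ and $(h-D,h+D)^T=\Gamma_pKS(\nu v)$. The function $q=v+h$ is a steady state at threshold $h$ exactly when $D=0$.

**Proposition 4.3.** *There are $r,\rho>0$ such that, for large $\nu$ and all $p\in\mathcal N$, Problem 4.2 has a unique solution $(v_p,h_\nu(p),D_\nu(p))$ with $\|v_p-V_p\|\le\rho$. It satisfies*
$$
s_pv_p\ge c\,d_p,\qquad \|KS(\nu v_p)-Q_p\|\le C/\nu .
\tag{4.3}
$$
*The map $p\mapsto v_p$ is differentiable into $C_b$. The functions $h_\nu,D_\nu$ are smooth, and*
$$
\|h_\nu-h_\infty\|_{C^3(\mathcal N)}+\|D_\nu-D_\infty\|_{C^3(\mathcal N)}\le C/\nu .
\tag{4.4}
$$
*As functions of $x_0$, $h_\nu$ is even and $D_\nu$ is odd about each point of $\pi\varepsilon\mathbb Z$.*

*Proof. Step 1: fixing the crossings.* Take a base point $p^*$ with $L^*>\ell$. For $p$ in a neighbourhood of fixed size,
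$$
\varphi_p(x)=x+\sum_{i=1}^2(x_i-x_i^*)\chi(x-x_i^*)
$$
satisfies $\frac12\le\varphi_p'\le2$, $|\varphi_p(x)-x|\le\frac12$ and $\varphi_p(x_i^*)=x_i$. Define $\tilde K_p$ and $\tilde\Pi_p$ by
$$
\tilde K_p(g\circ\varphi_p)=(Kg)\circ\varphi_p,\qquad \tilde\Pi_p(g\circ\varphi_p)=(\Pi_pg)\circ\varphi_p .
$$
Appendix A shows that $\tilde K_p\in\mathcal L(Y,X)$ and $\tilde\Pi_p\in\mathcal L(X,X_{p^*})$ are smooth in $p$, with each derivative bounded independently of $p^*$.

In particular, $V_p\circ\varphi_p=\tilde\Pi_p\tilde K_p\mathbf 1_{p^*}$ is within $C|p-p^*|$ of $V_{p^*}$ in $X_{p^*}$. For $p^*\in\Sigma$ we have $V_{p^*}=Q_{p^*}-h_\infty(p^*)$. So, if $r$ is small, (3.7) and (4.1) give $\rho>0$ such that
$$
s_pV_p\ge2\rho\,d_p\qquad\text{for all }p\in\mathcal N .
$$
We also take $r$ small enough for Remark 3.2, and smaller than $\pi\varepsilon/2$ and $L_1-\ell$.

*Step 2: the nonlinear term.* On the ball $\|v-V_p\|\le\rho$ in $X_p$ we have $s_pv\ge\rho d_p$. The map $R(v)=S(\nu v)-\mathbf 1_p$ is smooth from this ball into $Y$, and $|R(v)|\le C(1+\nu d_p)^{-2}$. For unit vectors $g_1,\dots,g_m\in X_p$, (4.1) and the decay of $S^{(m)}$ give
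$$
|\nu^mS^{(m)}(\nu v)\,g_1\cdots g_m|\le(\nu d_p)^m|S^{(m)}(\nu v)|\le C_m(1+\nu d_p)^{-2}.
$$
Since $\|(1+\nu d_p)^{-2}\|_Y\le C/\nu$, the Fréchet derivatives of $R$, as a map into $Y$, satisfy
$$
\|R^{(m)}(v)\|\le C_m/\nu\qquad(m\ge0).
\tag{4.5}
$$
This is the reason for prescribing the crossings: each factor $\nu$ is matched by a factor that vanishes at them.

*Step 3: solution and derivatives.* The equation for $v$ is $v=V_p+\Pi_pKR(v)$. By (4.5) its right side is a contraction of the ball. This gives existence, uniqueness and (4.3).

Near any $p^*\in\mathcal N$, the equation for $\tilde v=v\circ\varphi_p\in X_{p^*}$ is
$$
\tilde v=\tilde\Pi_p\tilde K_p\big(\mathbf 1_{p^*}+R(\tilde v)\big),
\tag{4.6}
$$
with $R$ taken at $p^*$. The implicit function theorem gives a smooth local solution $\tilde v_p$, which equals $v_p\circ\varphi_p$ by uniqueness. The $\tilde v$-derivative of the right side of (4.6) is $O(1/\nu)$. Differentiating (4.6) repeatedly therefore bounds each $p$-derivative of $\tilde v_p$ at $p^*$, uniformly in $p^*$ and $\nu$. Now
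$$
\begin{pmatrix}h_\nu-D_\nu\\h_\nu+D_\nu\end{pmatrix}-\begin{pmatrix}h_\infty-D_\infty\\h_\infty+D_\infty\end{pmatrix}=\Gamma_{p^*}\tilde K_pR(\tilde v_p),
$$
so (4.5) and the chain rule give (4.4).

The function $v_p=\tilde v_p\circ\varphi_p^{-1}$ is differentiable in $p$ with values in $C_b$, because $\varphi_p$ is the identity outside a compact set. Finally, reflection about a point of $\pi\varepsilon\mathbb Z$ commutes with $K$ and exchanges the two crossings. Uniqueness gives the stated parities, and shows that $v_p$ is symmetric when $x_0\in\pi\varepsilon\mathbb Z$. ∎

## 5. Bifurcation structure

### 5.1. Ladders and snakes

The difference $D_\nu-D_\infty$ vanishes where $\sin kx_0=0$. By (4.4) and Taylor's formula with integral remainder, we may write
$$
D_\nu=-a\sin(kx_0)\,G(x_0,L),\qquad \|G-\Psi\|_{C^2(\mathcal N)}\le C/\nu ,
\tag{5.1}
$$
where $G$ is smooth and even about each point of $\pi\varepsilon\mathbb Z$. By Remark 3.2, the zeros of $G$ form graphs $L=\Lambda_n(x_0)$, and implicit differentiation gives $\|\Lambda_n-L_n\|_{C^2}\le C/\nu$. Hence the zero set of $D_\nu$ in $\mathcal N$ is exactly $\Sigma_\nu$.

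For $p\in\Sigma_\nu$ put $q_p=v_p+h_\nu(p)$. We have $h_\infty\ge(1-a)\Omega(\ell)$, and $Q_p$ vanishes at infinity. So (4.3) shows that $q_p$ is a bump with active region $(x_1,x_2)$.

Along a ladder, the function
$$
h_\nu(x_0,\Lambda_n(x_0))-\Omega(L_n)-a\Phi(L_n)\cos kx_0
$$
is $O(1/\nu)$ in $C^2$. By parity its derivative vanishes on $\pi\varepsilon\mathbb Z$. Therefore
$$
\frac{d}{dx_0}h_\nu(x_0,\Lambda_n(x_0))=-ak\sin(kx_0)\big(\Phi(L_n)+O(1/\nu)\big).
\tag{5.2}
$$
By (3.2), the threshold is strictly monotone on $[0,\pi\varepsilon]$, with nondegenerate extrema at both ends.

Along a snake, (3.3) and (4.4) give
$$
\frac{dh^{(j)}}{dL}=-(-1)^j\frac{ak}2\Psi(L)+w(L)\Big(1+(-1)^ja\cos\frac{kL}2\Big)+O(1/\nu)\qquad\text{in }C^1 .
$$
Since $w,w'\to0$, Remark 3.2 shows that for large $L$ this slope has one simple zero near each $L_n$ and no others. At these zeros $\Psi=o(1)+O(1/\nu)$. The values of $h$ in part 2 of the theorem then follow from (3.2) and (3.5).

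### 5.2. Completeness

Take $\theta\in(\max\{S(0),\frac12\},1)$, to be fixed below. In this subsection, $c$ and $C$ do not depend on $\theta$, and $o(1)$ refers to $\nu\to\infty$ at fixed $\theta$, uniformly over the steady states considered.

Let $q=K\sigma$, with $\sigma=f(q)$, be localized, and suppose $\{\sigma>\theta\}=(y_1,y_2)$ has length greater than $\ell$. Then
$$
h+S^{-1}(\theta)/\nu=q(y_2)\ge(1-a)\Omega(\ell)/2 ,
$$
so $h\ge c$ for large $\nu$.

Let $x^*>y_2$ be the last point at which $q=h-\nu^{-1/2}$. To its right, $\sigma\le S(-\sqrt\nu)=o(1)$. Hence
$$
\int_0^\infty w(z)\,(A\sigma)(x^*-z)\,dz\ge c .
$$
Since $A\sigma\le2$ and $w\in L^1$, at least $c/2$ of this integral comes from a fixed compact subset of $(0,\infty)$. On that set $-w'/w$ has a positive lower bound. It follows that $q'(x^*)\le-c+o(1)$, with a new constant $c$.

By (2.3), $q'\le-c/2$ on a neighbourhood of $x^*$ of fixed size. Therefore $x^*-y_2=O(\nu^{-1/2})$, and $q(x_2)=h$ for some $x_2\in(y_2,x^*)$. The same argument on the left gives a crossing $x_1<y_1$. For the corresponding $p$ we have $L>\ell$ and
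$$
\|q-Q_p\|\le C\|\sigma-\mathbf 1_p\|_Y\le C(1-\theta)+o(1).
$$

Because $q(x_1)=q(x_2)$, the same bound holds for $|D_\infty(p)|$. By Remark 3.2, $|D_\infty|\ge c$ on $\{L>\ell\}\setminus\mathcal N$. Fix $\theta$ close to $1$ and then take $\nu$ large. Then $p\in\mathcal N$, and $q-h=\Pi_pq$ lies within $\rho$ of $V_p$. By uniqueness in Proposition 4.3, $p\in\Sigma_\nu$ and $(q,h)=(q_p,h_\nu(p))$.

A steady state close to a member of the family in $C_b\times\mathbb R$ is also close to it in $X\times\mathbb R$, because $q=Kf(q)$. It therefore has two nearby crossings. Since $V_p$ is continuous in $p$, uniqueness applies again. This proves part 1.

### 5.3. Accuracy of the Heaviside approximation

The first bound in part 5 is (4.3). For the second, write $q_p-Q_p=K[(S-H)(\nu v_p)]$. By (2.3) and (4.3), $v_p'$ is uniformly Lipschitz and $|v_p'(x_i)|\ge c$. So $t=v_p(y)$ is a coordinate near each crossing, for $|t|\le t_0$ with $t_0$ fixed. Each of these two neighbourhoods contributes
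$$
\int_{-t_0}^{t_0}F_x(t)\,(S-H)(\nu t)\,dt=\frac{F_x(0)}\nu\int_{\mathbb R}(S-H)+O(\nu^{-2}),
$$
where $F_x=w(|x-y|)A(y)/|v_p'(y)|$ is bounded and Lipschitz in $t$, uniformly in $x$, $p$ and $\nu$. Elsewhere $|v_p|\ge c$, and the contribution is $O(\nu^{-2})$. This bounds $q_p-Q_p$, and evaluation at the crossings bounds $h_\nu-h_\infty$.

## 6. Stability of localized solutions

### 6.1. A reduced eigenvalue problem

Fix $p\in\Sigma_\nu$ and drop the subscript from $v,\Gamma,B,\Pi$. The linearization of (2.1) is $T-I$, where
$$
Tg=K(mg),\qquad m=\nu S'(\nu v)>0 .
$$
We write its spectral values as $\mu-1$. Since $T$ maps $C_b$ boundedly into $X$, its nonzero spectrum is the same in both spaces, including multiplicities.

By (4.3), $\|m\|_Y\le C$, so $\|T\|\le C$ on $X$. By (4.5), $\|T\Pi\|\le C/\nu$. For $|\mu|\ge1/4$, the Schur complement of $\mu-T$ in the splitting $X=X_p\oplus\operatorname{ran}B$ is the $2\times2$ matrix
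$$
E(\mu)=\mu I-\Gamma TB-\Gamma T\Pi\,(\mu-\Pi T\Pi)^{-1}\Pi TB=\mu I-\Gamma TB+O(1/\nu).
\tag{6.1}
$$
In this region the spectrum of $T$ consists of the zeros of $\det E$, counted with multiplicity. This determinant plays the role of the Evans function used for Heaviside firing rates [10].

Choose $R_0\in\{\frac14,\frac12,\frac34\}$ at distance at least $\frac18$ from the moduli of both eigenvalues of $\Gamma TB$. Apply Rouché's theorem between $|\mu|=R_0$ and a large circle. It shows that $\det E$ has at most two zeros in $|\mu|>R_0$. The remaining spectrum of $T-I$ has real part at most $-\frac14$.

Next we relate $E(1)$ to the bifurcation diagram. Put $P=(h_\nu-D_\nu,h_\nu+D_\nu)^T$ and $g_i=\partial v_p/\partial x_i$. Differentiate (4.2) and the conditions $v_p(x_1)=v_p(x_2)=0$. Since $D_\nu(p)=0$, we obtain
$$
Tg_i=g_i+B\,\partial_{x_i}P,\qquad \Gamma g_i=-v'(x_i)\,\mathbf e_i ,
$$
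where $\mathbf e_i$ is the $i$th unit vector. In particular $g_i\in X$. Applying $\Pi$ gives $\Pi g_i=(I-\Pi T\Pi)^{-1}\Pi TB\Gamma g_i$. Applying $\Gamma$ then gives $\partial_{x_i}P=-E(1)\Gamma g_i$, that is,
$$
J:=\frac{\partial P}{\partial(x_1,x_2)}=E(1)\begin{pmatrix}v'(x_1)&0\\0&v'(x_2)\end{pmatrix},\qquad v'(x_1)>0>v'(x_2).
\tag{6.2}
$$
This identity has no error term.

### 6.2. Asymmetric bumps

Changing variables to $(x_0,L)$ gives
$$
\det J=2\big(\partial_{x_0}h_\nu\,\partial_LD_\nu-\partial_Lh_\nu\,\partial_{x_0}D_\nu\big).
$$
On a ladder, $\partial_{x_0}D_\nu=-\Lambda_n'\,\partial_LD_\nu$. By (5.1) and (5.2),
$$
\det J=2\,\partial_LD_\nu\,\frac{d}{dx_0}h_\nu(x_0,\Lambda_n(x_0))=2a^2k\sin^2(kx_0)\big(\Psi'(L_n)\Phi(L_n)+O(1/\nu)\big).
$$
By (3.2) this is positive whenever $x_0\notin\pi\varepsilon\mathbb Z$. Then (6.2) gives $\det E(1)<0$.

The function $\det E$ is real on the real axis and positive for large $\mu$. It therefore has an odd number of zeros in $(1,\infty)$, and hence exactly one. A second zero in $|\mu|>R_0$ must be real, since nonreal zeros occur in pairs, and so it is smaller than $1$. This proves the spectral statement in part 3.

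### 6.3. Symmetric bumps

Now $T$ preserves parity about $x_0$. The matrix $E(\mu)$ has eigenvectors $(1,1)^T$ and $(-1,1)^T$. Its eigenvalues $e_{\rm e}(\mu)$ and $e_{\rm o}(\mu)$ are the Schur complements on even and odd functions.

By the same Rouché argument, each of $e_{\rm e},e_{\rm o}$ has at most one zero in $|\mu|>R_0$, and this zero is simple and real. Each has a zero in $(1,\infty)$ exactly when it is negative at $1$. With $\gamma=v'(x_1)=-v'(x_2)>0$, identity (6.2) becomes
$$
\partial_Lh_\nu=-\tfrac\gamma2\,e_{\rm e}(1),\qquad \partial_{x_0}D_\nu=-\gamma\,e_{\rm o}(1).
\tag{6.3}
$$
Thus there is an unstable even mode exactly when $\partial_Lh_\nu>0$, and an unstable odd mode exactly when $\partial_{x_0}D_\nu>0$.

For wide bumps, estimate (4.4) cannot tell which of these quantities changes sign first. Positivity of $T$ decides this.

**Lemma 6.1.** *At a symmetric bump, $\partial_{x_0}D_\nu\ge0$ implies $\partial_Lh_\nu>0$.*

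*Proof.* By (6.3), $T\eta=\mu\eta$ for some $\mu\ge1$ and some real odd $\eta\ne0$. The kernel of $T$ is positive and $\eta$ changes sign, so
$$
T|\eta|>\mu|\eta|\qquad\text{everywhere}.
$$
Hence the spectral radius $\mu_1$ of $T$ on even functions in $C_b$ is at least $\mu$.

The even spectrum in $|\mu|>R_0$ consists of the single simple zero of $e_{\rm e}$. By (6.1) this zero is $(T1)(x_1)+O(1/\nu)$, and $T1>0$. So the zero is positive and equals $\mu_1$. Consequently $\mu_1^{-n}T^n1$ converges to a function $g\ge0$ with $Tg=\mu_1g$. It is nonzero because $\|T^n1\|_\infty=\|T^n\|_{\mathcal L(C_b)}\ge\mu_1^n$. Thus $g=Tg/\mu_1>0$.

Next, $\eta\in L^1$. Indeed, $m\le C/\nu$ outside the bounded set $Z=\{d_p<1\}$, and
$$
\mu\eta-K(m\mathbf 1_{\mathbb R\setminus Z}\,\eta)=K(m\mathbf 1_Z\,\eta)\in L^1\cap L^\infty .
$$
The operator on the left is inverted by the same Neumann series in $L^1$ and in $L^\infty$. Fubini's theorem and the symmetry of $w(|x-y|)$ now give
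$$
\mu_1\int Am\,g|\eta|=\int Am\,|\eta|\,Tg=\int Am\,g\,T|\eta|>\mu\int Am\,g|\eta| .
$$
Therefore $\mu_1>1$, and (6.3) gives $\partial_Lh_\nu>0$. ∎

We can now finish the proof of Theorem 4.1. If $\partial_Lh_\nu>0$, there is an unstable even mode. If $\partial_Lh_\nu<0$, Lemma 6.1 and (6.3) give $e_{\rm e}(1),e_{\rm o}(1)>0$, so the bump is exponentially stable. At a turning point the lemma gives $e_{\rm o}(1)>0$, so the zero eigenvalue is simple and even. The nondegenerate turning points of Section 5.1 are therefore saddle-nodes.

On snake $j$, (5.1) gives $\partial_{x_0}D_\nu=-(-1)^jakG$. This has a simple zero in $L$ at each junction with a ladder. There $\partial_Lh_\nu>0$ by Lemma 6.1, so the zero eigenvalue is simple and odd, and it crosses transversally. Together with (5.2), this shows that each junction is a nondegenerate pitchfork.

Between pitchforks $n$ and $n+1$, $G$ has sign $(-1)^n$.

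- If $n+j$ is odd, then $\partial_{x_0}D_\nu>0$. By Lemma 6.1 both modes are unstable, and the closed segment contains no fold.
- If $n+j$ is even, the odd mode is stable. For large $n$, the folds near $L_n$ and $L_{n+1}$ both lie in this segment, since the adjacent segments contain none. The slope is positive at the two pitchforks, so it is negative exactly between these folds.

This completes the proof of Theorem 4.1. ∎

## 7. Snaking at an explicit gain

Theorem 4.1 gives no numerical value for $\nu_0$. For symmetric solutions, however, Problem 4.2 can be solved with explicit constants at the gain $\nu=50$ used in the simulations of [2].

**Theorem 7.1.** *Let $w(z)=e^{-z}/2$, $a=0.3$ and $\varepsilon=1$. Let $S$ be logistic and $\nu\ge50$. For $j=0,1$ and every $L\ge14$ there is a bump of width $L$, symmetric about $j\pi$. Its threshold $h^{(j)}(L)$ is continuous in $L$, as is its profile in the topology of locally uniform convergence. Moreover,*
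$$
\Big|h^{(j)}(L)-\frac12-(-1)^j\beta\cos\Big(\frac L2-\frac\pi4\Big)\Big|\le0.04,\qquad \beta=\frac{0.3}{2\sqrt2}>0.106 .
$$
*In particular, each of these two unbounded branches crosses the interval $0.44\le h\le0.56$ back and forth infinitely often.*

The proof is in Appendix B.

## 8. Conclusions

The snakes and ladders of [2] require neither the exponential kernel nor a discontinuous firing rate. Strict decrease of the kernel makes the Heaviside diagram a uniformly nondegenerate grid, and prescribing the threshold crossings carries this grid over to steep sigmoids. Stability can then be read from the diagram of the smooth model itself, as in Amari's slope criterion for Heaviside bumps [1]. For the logistic function the error along the snakes is $O(\nu^{-2})$ uniformly in the width, which is consistent with the close agreement reported in [2].

Some questions remain open. We have not followed the branches to vanishing width, and at $\nu=50$ we have proved the existence of the snakes but not the ladders or the stability statements. For $a>a_*$, new threshold crossings are created at tangencies. There the bound (3.7) fails, and the more intricate diagrams computed in [2] will need a different local analysis.

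## Appendix A. Smooth dependence on the threshold crossings

Since $\varphi_p$ is increasing, $\tilde K_p$ has the kernel
$$
\kappa_p(x,y)=w\big(\operatorname{sgn}(x-y)\,(\varphi_p(x)-\varphi_p(y))\big)\,A(\varphi_p(y))\,\varphi_p'(y).
$$
The argument of $w$ is nonnegative and affine in $p$. It vanishes on the diagonal for every $p$, and it differs from $|x-y|$ by at most $1$. Hence every $p$-derivative of $\kappa_p$ is continuous in $(x,y)$ and smooth off the diagonal. A corner of $w(|\cdot|)$ at the origin thus causes no loss of smoothness in $p$.

Off the diagonal,
$$
|\partial_p^\alpha\kappa_p|+|\partial_x\partial_p^\alpha\kappa_p|\le C_\alpha M_\alpha(|x-y|),\qquad M_\alpha(z)=\sum_{i\le|\alpha|+1}\ \sup_{t\ge0,\ |t-z|\le1}|w^{(i)}(t)|,
$$
with $C_\alpha$ independent of $p^*$. On any interval of length at least $1$ we have $\sup|w^{(i)}|\le\int(|w^{(i)}|+|w^{(i+1)}|)$. So (2.2) gives $\sum_{n\ge0}\sup_{[n,n+1]}M_\alpha<\infty$.

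Each $\partial_p^\alpha\kappa_p$ therefore defines a uniformly bounded operator $Y\to X$. Continuity of the $x$-derivative of the image follows from dominated convergence. Taylor's formula in $p$ then shows that $p\mapsto\tilde K_p$ is smooth in operator norm. The case $p=p^*$ gives the boundedness of $K$.

Finally, $\tilde\Pi_pg=g-(B_p\Gamma_{p^*}g)\circ\varphi_p$. This depends on $p$ only through $\psi_p\circ\varphi_p$, which is smooth in $(p,x)$ with uniformly bounded derivatives.

## Appendix B. Explicit estimates for the logistic firing rate

We prove Theorem 7.1. All profiles are even about $x_0=j\pi$, so we may take $x\ge x_0$. Let $d$ denote distance to $\{x_1,x_2\}$, and put
$$
t=1-e^{-d},\qquad \tau=\min\{t,\tfrac12\}.
$$

**The Heaviside profile.** Define
$$
F(x)=\int_0^\infty w(z)A(x-z)\,dz=\tfrac12+\beta\cos(x-\pi/4).
$$
Then $h_\infty=F(x_2)-e^{-L}F(x_1)\ge0.39$. Let $V=Q_p-h_\infty$. Outside the interval, $V=-h_\infty t$. Inside, $Q_p-Q_p'=2F(x)-2e^{-(x-x_1)}F(x_1)$. For $x=x_2-d$ with $d\le L/2$ this gives
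$$
\partial_dV+V\ge2F(x_2-d)-F(x_2)-0.0012\ge0.4988-\beta\sqrt{5-4\cos d}.
$$
The right side is always at least $0.18$. For $d\le\ln2$ it is at least $0.35$, because $5-4\cos d\le1+2d^2$. Integrating from $d=0$, we find
$$
s_pV\ge0.35\,\tau .
\tag{B.1}
$$

**The fixed-point map.** Let $\mathcal C$ be the set of continuous functions, even about $x_0$, with $\|v\|_*=\sup|v|/\tau<\infty$ and $s_pv\ge0.26\,\tau$. It is complete in this norm. Problem 4.2 with $D=0$ reads $v=\mathcal F(v)$, where
$$
\mathcal F(v)(x)=V(x)+\int\kappa(x,y)A(y)R(v)(y)\,dy,\qquad \kappa=\tfrac12\big(e^{-|x-y|}-e^{-|x_2-y|}\big).
$$
The function $\mathcal F(v)$ is bounded and Lipschitz and vanishes at the crossings, so its norm is finite.

With $t=t(x)$ we have $|\kappa|\le\frac t2\max\{e^{-|x-y|},e^{-|x_2-y|}\}$, and hence $\int|\kappa|\,dy\le2t$. The set $\{\tau(y)<\frac12\}$ splits into four intervals, on each of which we use $\tau=\tau(y)$ as the variable.

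- Next to $x_2$, on the side opposite to $x$: $|\kappa|\,dy=\frac t2\,d\tau$.
- Next to $x_2$, on the side of $x$: $|\kappa|\le\frac t2$, $\ \kappa\le\frac\tau2$, and $dy\le(1+2\tau)\,d\tau$.
- On each of the two intervals next to $x_1$: $|\kappa|\le e^{-7}t\le0.001\,t$ and $dy\le2\,d\tau$.

For a function $g\ge0$ write $N_i=\int_0^{1/2}\tau^ig(\tau)\,d\tau$. Adding the contributions gives
$$
\int|\kappa(x,y)|A(y)\,g(\tau(y))\,dy\le1.3\,t\,\big[1.004N_0+N_1+2g(\tfrac12)\big].
\tag{B.2}
$$

**Invariance.** For $v\in\mathcal C$ we have $|R(v)|\le g(\tau):=S(-13\tau)$. The integrals $\int_0^\infty z^iS(-z)\,dz$ for $i=0,1,2$ are $\ln2$, $\pi^2/12$ and less than $2$, respectively. Hence
$$
N_0\le0.0534,\qquad N_1\le0.0049,\qquad N_2\le0.001,\qquad g(\tfrac12)\le0.0016 .
\tag{B.3}
$$
If $t\le\frac12$, the bound (B.2) is at most $0.081\,\tau(x)$.

If $t\ge\frac12$, note that $s_p(x)R(v)(y)\le0$ on the second of the four intervals. There, only the positive part of $\kappa$ can lower $s_p\mathcal F(v)$. The total loss is therefore at most
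$$
1.3\,\big[0.504N_0+\tfrac12N_1+N_2+2g(\tfrac12)\big]\le0.044\le0.09\,\tau(x).
$$
In both cases (B.1) gives $s_p\mathcal F(v)\ge0.26\,\tau$. So $\mathcal F$ maps $\mathcal C$ into itself.

**Contraction.** The function $S'$ is even and decreases on $(0,\infty)$. For $v,\hat v\in\mathcal C$ we therefore have
$$
|R(v)-R(\hat v)|\le g(\tau)\|v-\hat v\|_*,\qquad\text{now with }g(\tau)=\nu\tau S'(0.26\,\nu\tau).
$$
Since $\int_0^\infty zS'=\ln2$ and $\int_0^\infty z^2S'=\pi^2/6$, for $\nu\ge50$ we obtain
$$
N_0\le\frac{\ln2}{0.26^2\,\nu}\le0.206,\qquad N_1\le\frac{\pi^2/6}{0.26^3\,\nu^2}\le0.038,\qquad g(\tfrac12)\le\frac\nu2e^{-0.13\nu}\le0.038 .
$$
The bound (B.2) is then at most $0.42\,t\le0.84\,\tau$. So $\mathcal F$ has a unique fixed point $v\in\mathcal C$.

The function $q=KS(\nu v)$ is a steady state at threshold $h=q(x_2)$, with active region $(x_1,x_2)$.

**The threshold.** We have $h-h_\infty=(KR(v))(x_2)$, and $R(v)$ has opposite signs inside and outside the interval. With the values (B.3), each of the two contributions has modulus at most
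$$
1.3\,\big[0.501N_0+g(\tfrac12)\big]<0.038 .
$$
Since $|h_\infty-F(x_2)|\le e^{-14}$, the stated bound on $h$ follows. Also $\limsup_{|x|\to\infty}q\le1.3\,S(-6.5)<h/2$, so $q$ is a bump.

**Continuity.** The fixed points are uniformly bounded and uniformly Lipschitz. If widths converge to $L$, any locally uniform limit of the corresponding fixed points lies in the set $\mathcal C$ for $L$. By dominated convergence it is a fixed point. Uniqueness gives continuity of the profile and of the threshold. ∎
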